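\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Dom}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\der}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\tq}{\tilde q}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Assumption}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[A criterion for pseudomodes]{A criterion for pseudomodes of Schr\"odinger operators with rough complex potentials}
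\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider one-dimensional Schr\"odinger operators whose potential has an imaginary part of opposite signs near $\pm\infty$. Assuming no regularity of the imaginary part, we prove that large-energy pseudomodes exist if and only if an explicit oscillatory integral is small. We also locate the exact size of the real part at which pseudomodes disappear. For regular potentials, we find the best possible decay rate up to the square of the previously known bound.
\end{abstract}

\maketitle

\section{Introduction}

The resolvent of a non-normal operator can be large far from the spectrum, which makes the spectrum unstable under small perturbations, see \cite{TE}. This instability is detected by approximate eigenvectors, or \emph{pseudomodes}. For the operator $H_V=-\der^2/\der x^2+V(x)$ in $L^2(\Real)$ with a complex potential, the quality of the best pseudomode at energy $\lambda$ is
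\[
\eps(\lambda):=\inf_{0\neq f\in\Dom(H_V)}\frac{\|(H_V-\lambda)f\|}{\|f\|}.
\]
On the resolvent set, this is the reciprocal of the resolvent norm. We say that $H_V$ \emph{has pseudomodes} if
\begin{equation}\label{objective}
\eps(\lambda)\to0\qquad\text{as}\qquad\lambda\to+\infty .
\end{equation}
The limit is taken through all real $\lambda$, so a sequence of real eigenvalues does not suffice.

The first constructions of pseudomodes were semiclassical \cite{Davies,DSZ}. A direct JWKB construction is due to Krej\v ci\v r\'ik and Siegl \cite{KS}. Their main result \cite[Thm.~3.7]{KS} is an upper bound on $\eps(\lambda)$ under three hypotheses. The first is the sign condition
\begin{equation}\label{sign}
\limsup_{x\to-\infty}\Im V(x)<0<\liminf_{x\to+\infty}\Im V(x).
\end{equation}
The second is a control of the derivatives of $V$. The third bounds the real part; for polynomial-like potentials it reads $|\Re V|\ls|x|^{2-\eta}|\Im V|^2$ with some $\eta>0$. Certain discontinuous potentials are reached in \cite[Sec.~4]{KS} by mollification.

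The method was later extended to other operators, see e.g.\ \cite{KN}. Two-sided resolvent estimates for regular potentials near the boundary of the numerical range were obtained in \cite{AS}, and in \cite{ANS} for Dirac operators. The positive axis is treated in \cite{AS} for even $\Im V$, which excludes \eqref{sign}. Under \eqref{sign}, sharp results concern special potentials, such as a single step \cite{HK,ND}. To our knowledge, the following questions have remained open.
\begin{itemize}
\item Is there an explicit necessary and sufficient condition for \eqref{objective}?
\item Is any regularity of $V$ needed?
\item At exactly which size of $\Re V$ does \eqref{objective} fail?
\item What is the true decay rate?
\end{itemize}
Our answers are Theorem~\ref{thm:main} (the criterion), Theorem~\ref{thm:crit} (large real parts) and Theorem~\ref{thm:temple} (rates for regular potentials).

\subsection*{A necessary and sufficient condition}
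Let $V$ be merely measurable near infinity, with $|V|\ls\sgn(x)\Im V$ there. Let $|\Im V|$ be comparable to a monotone weight as in Assumption~\ref{asm:basic}, which allows anything from constants to iterated exponentials. Put
\[
E(x):=\exp\Big(-2i\sqrt\lambda\,x+\frac{i}{\sqrt\lambda}\int_0^xV\Big).
\]
A special case of Theorem~\ref{thm:main} is that $H_V$ has pseudomodes \emph{if and only if}
\begin{equation}\label{criterion}
\lambda\int_\Real E\,\der x=o\Big(\int_\Real|E|\,\der x\Big),\qquad\lambda\to+\infty .
\end{equation}
The theorem is quantitative, and it admits real parts larger than those in \cite{KS}.

\subsection*{Rough potentials}
The sign condition alone does not imply \eqref{objective}, even for bounded $V$. For potentials of size $|x|^\gamma$, H\"older continuity of any order above $\gamma/(\gamma+1)$ is sufficient, and this exponent is sharp (Example~\ref{ex:holder}). For the staircase $i\lfloor|x|\rfloor^\gamma\sgn x$, handled in \cite{KS} for $\gamma<3$, we obtain the optimal rate $\lambda^{-1/(\gamma+1)}$ for all $\gamma>0$ (Example~\ref{ex:steps}).

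\subsection*{The critical size of the real part}
Let $\Re V=|x|^\beta$ with $\beta>2$. Pseudomodes are constructed in \cite{KS} when $|\Im V|$ exceeds $|x|^{\beta/2-1}$ by a power. When it is smaller by a power, the eigensystem contains a Riesz basis \cite{MS}. We show that the transition lies at a logarithmic distance from the borderline: for $\Im V=c\,\sgn(x)|x|^{\beta/2-1}\log|x|$, pseudomodes exist if and only if $c>\beta(\beta-2)/(2\pi)$ (Example~\ref{ex:log}).

\subsection*{Decay rates}
The bound in \cite[Thm.~3.7]{KS} is the supremum of a JWKB remainder. Under the same hypotheses, we replace it by an oscillatory average of that remainder, at the price of the square of the old bound. If $\Re V$ is bounded from below, the resulting estimate is an equality.

\subsection*{Methods and limitations}
We build pseudomodes by gluing exact solutions, as is done for a single step in \cite{ND}. The main task is to compare a reflection coefficient with its Born approximation, although the coupling is not small. For this we borrow the idea of layer stripping, which combines a Riccati equation with analyticity in the frequency, from inverse scattering \cite{SWG}. Theorem~\ref{thm:temple} is an analogue of the Kato--Temple inequality. The relevance of complex symmetry to resolvent norms goes back to \cite{PGP}.

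We do not treat the decaying potentials or the general curves $\lambda\to\infty$ of \cite{KS}. In Theorems~\ref{thm:main} and~\ref{thm:crit}, the rough part of $\Re V$ must be dominated by $|\Im V|$. In the logarithmically thin critical range, necessity is proved for rough potentials, but sufficiency only for regular ones.

\subsection*{Organisation of the paper}
Section~\ref{sec:prelim} reduces the problem to reflection coefficients. The criterion is proved in Section~\ref{sec:main}. Large real parts are studied in Section~\ref{sec:crit} and regular potentials in Section~\ref{sec:temple}. The Appendix constructs the Weyl solutions.

\subsection*{Notations}
Throughout, $\lambda$ is large and positive, and
\[
k:=\sqrt\lambda,\qquad T:=H_V-\lambda,\qquad B:=\Im V.
\]
The letter $T$ also stands for the differential expression. We write $\|\cdot\|$ for the $L^2$ norm and $\langle x\rangle:=(1+x^2)^{1/2}$. Constants implied by $\ls$, $\gs$, $\approx$ do not depend on $\lambda$, $x$ or the variables $\zeta$, $\delta$ below. A positive function $F$ is \emph{almost decreasing} if $F(y)\ls F(x)$ for $|y|\geq|x|$, $xy>0$. Pointwise conditions on $V$ hold almost everywhere.

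\section{Preliminaries}\label{sec:prelim}

We always assume that $V\in L^2_{\rm loc}(\Real)$ and take the maximal domain
\[
\Dom(H_V):=\{f\in L^2(\Real):-f''+Vf\in L^2(\Real)\}.
\]

\subsection{The potentials}
The following hypothesis is in force in Sections~\ref{sec:prelim}--\ref{sec:crit}.

\begin{Assumption}\label{asm:basic}
Let $V=U+Q$ with a real $U\in W^{1,\infty}_{\rm loc}(\Real)$. Let $w$ be a weight with $\inf w>0$ which is non-decreasing in $|x|$ on each half-line, and put $\Lambda(x):=|\int_0^xw|$. There is $x_0>0$ such that, for $|x|\geq x_0$:
\begin{enumerate}[a)]
\item $w\leq\sgn(x)B$ and $|Q|\ls w$;
\item $w/\Lambda^{3/2}$ is almost decreasing;
\item $|U'|\ls w\Lambda$, and $\min\{U,0\}=o(\Lambda^2)$ as $|x|\to\infty$.
\end{enumerate}
\end{Assumption}

No regularity of $Q$ is required. Condition b) holds for $\langle x\rangle^\gamma$ with $\gamma\geq0$, for $e^{|x|^a}$ with $a>0$, and for iterated exponentials. The growth may differ at the two ends. The substitution $V(x)\mapsto\overline{V(-x)}$, combined with conjugation of the spectral parameter, exchanges the ends. Every statement about $\Real_+$ therefore has a mirror image, which we use without further proof.

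Define $L_\pm>0$ by $\Lambda(\pm L_\pm)=k$, and set
\[
L:=\max\{L_+,L_-\},\qquad w_\lambda:=\max\{w(L_+),w(-L_-)\},\qquad\varkappa:=\frac{w_\lambda}{\lambda}+\frac1k .
\]
Then $L_\pm\to\infty$, $L\ls k$ and $w_\lambda\ls k^{3/2}$. By b) and the convexity of $\Lambda$, these quantities change by bounded factors when $\lambda$ is doubled.

\subsection{The Weyl solutions}
The flux $J_f:=\Im(f'\bar f)$ satisfies
\begin{equation}\label{flux}
J_f'=B|f|^2-\Im(\bar f\,Tf).
\end{equation}
The next lemma, a variant of the Weyl--Sims theory \cite{Sims}, is proved in the Appendix.

\begin{Lemma}\label{lem:weyl}
Let $x\geq x_0$.
\begin{enumerate}[\upshape i)]
\item If $f,Tf\in L^2(x,\infty)$, then $\lim_{+\infty}J_f\leq0$. Consequently,
\begin{equation}\label{flux.ineq}
J_f(x)+\int_x^\infty B|f|^2\leq\int_x^\infty|f||Tf| .
\end{equation}
\item If $\Im\mu<w(x)$, the equation $-u''+Vu=\mu u$ has a non-trivial solution $u_+\in L^2(x,\infty)$, unique up to a factor. The quotient $u_+'(x)/u_+(x)$ is holomorphic in $\mu$ and has negative imaginary part.
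\end{enumerate}
\end{Lemma}

The corresponding solution at $-\infty$ is denoted by $u_-$.

\subsection{The reflection coefficients}
We let the energy vary as $\mu=\lambda+\zeta$ and put $p(x,\zeta):=\sqrt{\lambda+\zeta-U(x)}$. An omitted argument $\zeta$ means $\zeta=0$. We only consider points where $U<\lambda$, and we always keep $|\zeta|\leq p(x)^2/20$. The amplitudes of a function $f$ are defined by
\[
f=a_f+b_f,\qquad f'=-ip\,(a_f-b_f).
\]
For $\zeta=0$ we have $J_f=p(|b_f|^2-|a_f|^2)$. The \emph{reflection coefficients} are
\[
\rho_\pm(x,\zeta):=\frac{b_{u_\pm}}{a_{u_\pm}}=\frac{ipu_\pm+u_\pm'}{ipu_\pm-u_\pm'} .
\]
Differentiation shows that they solve, with $\iota=1$, the Riccati equation
\begin{equation}\label{ric}
y'=\varphi y+q+\iota\,\tq y^2,\qquad
\varphi:=2ip-\frac{iQ}p,\quad q:=\frac{p'-iQ}{2p},\quad\tq:=\frac{-p'-iQ}{2p}.
\end{equation}
We also use the linear equation with $\iota=0$. With $E(x,\zeta):=\exp(-\int_0^x\varphi)$, solutions of \eqref{ric} satisfy
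\begin{equation}\label{ident}
(yE)'=(q+\iota\tq y^2)E,\qquad(y_1-y_2)'=\big(\varphi+\iota\tq(y_1+y_2)\big)(y_1-y_2).
\end{equation}
Lemma~\ref{lem:weyl} gives $|1+\rho_+|\leq2|p|/\Re p$. Thus, for $x\geq x_0$,
\begin{equation}\label{rho.bd}
|\rho_+(x,\zeta)|\leq4\quad\text{if }\Im\zeta<w(x),\qquad\quad|\rho_+(x,\zeta)|<1\quad\text{if }\zeta\in\Real .
\end{equation}

On a fixed compact interval, the integrals of $|q|$, $|\tq|$ and $|\Re\varphi+2\Im p|$ are $\BigO(1/k)$. Hence, for $x,x'$ in such an interval and any solution with $|y(x')|\ls1$,
\begin{equation}\label{compact}
|y(x)|\leq|y(x')|+\BigO(1/k)\qquad\text{whenever }(x-x')\Im\zeta\geq0 .
\end{equation}
In particular, the \emph{mismatch}
\[
D(\lambda):=\rho_+(0)-\rho_-(0)
\]
is bounded. By \eqref{ident}, $|\rho_+(x_0,\zeta)-\rho_-(x_0,\zeta)|\approx|D(\lambda+\zeta)|$ for real $\zeta$.

We need one more observation. Let $I\subset[x_0,\infty)$ be an interval on which $p$ varies by a bounded factor, with $\int_I(|Q|+|p'|)/p\ls1$ and $\int_Ip\to\infty$. Integration of \eqref{ric} gives $|\int_Ip\rho_+|\ls1$, so $|\int_Ip(1+\rho_+)|\gs\int_Ip$. By the Schwarz inequality,
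\begin{equation}\label{average}
\int_I|1+\rho_+|^2\gs|I| .
\end{equation}

\subsection{Reduction to the mismatch}
Fix $c_0\in(0,1)$ so small that $|U|\leq\lambda/2$ on $\cC:=\{\Lambda\leq c_0k\}$. On this interval,
\[
p\approx k,\qquad|p'|\ls w,\qquad\int_\cC\frac{|Q|+|p'|}{p}\ls1.
\]
By convexity, $[-c_0L_-,c_0L_+]\subset\cC\subset[-L_-,L_+]$, and $w\gs k/L$ outside $\cC$.

\begin{Proposition}\label{prop:D}
Under Assumption~\ref{asm:basic}, $\eps(\lambda)\approx k|D(\lambda)|/L$.
\end{Proposition}
\begin{proof}
Let $N_f^2:=|a_f|^2+|b_f|^2=(|f|^2+|f'|^2/p^2)/2$. Differentiating, we find $k|N_f'|\ls(|Q|+|p'|)N_f+|Tf|$ on $\cC$. Therefore
\begin{equation}\label{N}
N_f(x)\ls N_f(x')+k^{-1}|x-x'|^{1/2}\|Tf\|,\qquad x,x'\in\cC .
\end{equation}
Let $l$ be the right endpoint of $\cC$ and suppose that $f,Tf\in L^2(\Real_+)$. With norms taken on $\Real_+$, \eqref{flux.ineq} yields $\int_l^\infty|f|^2\ls(L/k)(kN_f(l)^2+\|f\|\|Tf\|)$. Together with \eqref{N}, this gives
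\begin{equation}\label{half}
\|f\|\ls L^{1/2}N_f(0)+(L/k)\|Tf\| .
\end{equation}
Normalise $u_\pm$ by $a_{u_\pm}(0)=1$.

For the lower bound, take $f\in\Dom(H_V)$ and put $f_0:=f-a_f(0)u_+$ on $\Real_+$. The amplitudes of $f_0$ at the origin are $0$ and $b:=b_f(0)-\rho_+(0)a_f(0)$, so $J_{f_0}(0)\approx k|b|^2$. We use \eqref{flux} and \eqref{N} on $[0,x_0]$, \eqref{flux.ineq} at $x_0$, and then \eqref{half}:
\[
k|b|^2\ls|b|^2+k^{-2}\|Tf\|^2+\|Tf\|\big(L^{1/2}|b|+(L/k)\|Tf\|\big).
\]
Hence $|b|\ls L^{1/2}\|Tf\|/k$. The same bound holds with $\rho_-$ in place of $\rho_+$. Subtracting, and recalling that $D$ and $\rho_\pm(0)$ are bounded, we get $|D|N_f(0)\ls L^{1/2}\|Tf\|/k$. Now \eqref{half} and its mirror image give $|D|\|f\|\ls(L/k)\|Tf\|$.

For the upper bound, assume that $L=L_+$. Let $\chi$ be smooth, with $\chi=0$ on $\Real_-$, $\chi=1$ on $[c_0L/2,\infty)$ and $|\chi^{(j)}|\ls L^{-j}$ for $j=1,2$. Put $v:=u_+-u_-$ and $f:=u_-+\chi v\in\Dom(H_V)$. By \eqref{N}, $N_v\ls|D|$ on $\cC$, so
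\[
\|Tf\|=\|2\chi'v'+\chi''v\|\ls k|D|L^{-1/2}.
\]
On $I:=[c_0L/2,c_0L]$ we have $f=a_{u_+}(1+\rho_+)$, and $|a_{u_+}|\approx1$ by \eqref{N} and \eqref{rho.bd}. Thus $\|f\|^2\gs L$ by \eqref{average}.
\end{proof}

\subsection{The strategy}
Dropping the quadratic term in \eqref{ric} replaces $D$ by $-\int qE$. The dropped term need not be small a priori. However, $\rho_+$ extends to the lower half-plane and $\rho_-$ to the upper one. If they nearly agree on a real interval, Cauchy's formula forces each of them to be small. We propagate this information away from the origin, layer by layer, and the quadratic term then becomes harmless.

\section{Pseudomodes for $\lambda\to+\infty$}\label{sec:main}

\subsection{Admissible class of potentials}

\begin{Assumption}\label{asm:sub}
Assumption~\ref{asm:basic} holds and $U'=o(w\Lambda/\log^2\Lambda)$ as $|x|\to\infty$.
\end{Assumption}

Under this assumption $U=o(\Lambda^2/\log^2\Lambda)$. So $U=o(\lambda)$ and $|p'|\ls w$ on
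\[
\cJ=\cJ_\lambda:=\{\Lambda\leq10k\log k\}=:[X_-,X_+].
\]
We define the Born amplitude and its normalised size by
\begin{equation}\label{born}
\cR(\lambda):=\int_\cJ\frac{p'-iQ}{2p}\,\exp\Big(-i\int_0^x\Big(2p-\frac Qp\Big)\Big)\der x,\qquad
\theta(\lambda):=\frac kL\,|\cR(\lambda)| .
\end{equation}
Thus $\cR=\int_\cJ qE$. The linear counterparts of $\rho_\pm$ are
\[
\ell_\pm(x,\zeta):=E(x,\zeta)^{-1}\int_{X_\pm}^xq(s,\zeta)E(s,\zeta)\,\der s .
\]

\begin{Remark}
Whenever $|B|$ is comparable to a weight satisfying b), the hypotheses of \cite[Thm.~3.7]{KS} imply Assumption~\ref{asm:sub}. At an end where $V$ is bounded, take $U=0$. At an unbounded end, take $U=\Re V$. Those hypotheses then provide $\nu\geq-1$ and $\eta>0$ such that
\[
|U'|\ls w^2|x|^{-3\nu-2-\eta}+w|x|^\nu,\qquad
\Lambda\gs w|x|^{-\nu}\gs|x|^{3\nu+2},\qquad\log\Lambda\ls|x|^{\nu+1}+\log|x| .
\]
Since also $\Lambda\gs|x|$, both terms in the bound on $U'$ are $o(w\Lambda/\log^2\Lambda)$.
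\end{Remark}

\subsection{Regular segments}
The results on $\rho_\pm$ in this and the next two subsections need only Assumption~\ref{asm:basic}. Put
\[
t(x):=\int_{x_0}^x\frac Bp\quad(x\geq x_0),\qquad t:=0\ \text{ on }[0,x_0],\qquad r(x):=\max\{w(x),w(L_+)\}.
\]
We call $[x_0,X]$, with $X=X(\lambda)$, a \emph{regular segment} if $U<\lambda$ there and, uniformly in $\lambda$,
\begin{equation}\label{regular}
|p'|\ls w,\qquad\frac k{1+t}\ls p\ls k,\qquad1\ls t(X)\ls\log k .
\end{equation}
A point $x_*\in[x_0,X]$ is \emph{interior} if $t(X)-t(x_*)\gs1$. The segment $\cC\cap[x_0,\infty)$ is regular. Under Assumption~\ref{asm:sub} so is $[x_0,X_+]$, and $t(X_+)\geq9\log k$.

On a regular segment, $|q|+|\tq|\ls t'\approx w/p$ and $|E|\approx e^{-t}$. Moreover, $k\min\{t,1\}\ls\Lambda\ls k(1+t)$. So b) yields
\begin{equation}\label{r}
r\ls w_\lambda(1+t)^{3/2},\qquad r/w\ls\min\{t,1\}^{-3/2},\qquad w=o(p^2).
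\end{equation}
Both $p$ and $r$ vary by bounded factors when $t$ varies by a bounded amount. Writing $p(x,\zeta)=\alpha+i\alpha_1$ with real $\alpha,\alpha_1$, we have $2\alpha\alpha_1=\Im\zeta$, and hence
\begin{equation}\label{Rephi}
\Re\varphi(x,\zeta)=\frac{\alpha B}{|p(x,\zeta)|^2}-\frac{\Im\zeta}{\alpha}\Big(1+\frac{\Re Q}{2|p(x,\zeta)|^2}\Big)=\frac{a_1B-a_2\Im\zeta}{p(x)},
\end{equation}
with $a_1,a_2\in[1/2,2]$. Therefore, wherever a solution of \eqref{ric} obeys $|y|\leq M+1$,
\begin{equation}\label{diff.ineq}
\Big|\,|y|'+a_2\frac{\Im\zeta}{p(x)}|y|\,\Big|\leq C_M\,t' .
\end{equation}
Suppose that $|y|\leq M+1$ on $[x',x'']$ and $d:=t(x'')-t(x')\in(0,2]$. Then $\int_{x'}^{x''}1/p\gs d/r$, where $r=r(x')$. Gronwall's inequality and $e^{-s}\leq1/s$ give
\begin{equation}\label{gronwall}
\begin{aligned}
|y(x'')|&\ls\min\Big\{|y(x')|+\frac r{\Im\zeta},\ \frac r{d\,\Im\zeta}\Big\}&&\text{if }\Im\zeta>0,\\
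|y(x')|&\ls\frac r{d\,|\Im\zeta|}&&\text{if }\Im\zeta<0 .
\end{aligned}
\end{equation}

\begin{Lemma}\label{lem:pairs}
Let either $y_\pm=\rho_\pm$ on a regular segment $[x_0,X]$, or $y_\pm=\ell_\pm$ with $X=X_+$ under Assumption~\ref{asm:sub}. There are $M\geq1$ and $c\in(0,1/20)$ such that:
\begin{enumerate}[\upshape i)]
\item for $x\in[x_0,X]$, the function $y_+(x,\cdot)$ is holomorphic and bounded by $M$ on the set $|\zeta|\leq cp(x)^2$, $\Im\zeta\leq w(x)/8$;
\item $y_-(x_0,\cdot)$ is holomorphic on the set $|\zeta|\leq c\lambda$, $\Im\zeta\geq0$, and there
\[
|y_-(x_0,\zeta)|\leq M\min\{1,\ w_\lambda/\Im\zeta+1/k\}.
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
For $\rho_+$, i) is Lemma~\ref{lem:weyl} together with \eqref{rho.bd}. For $\ell_+$, it follows from the definition, because \eqref{Rephi} gives $\Re\varphi\geq w/(4p)\gs|q|$ on $[x,X_+]$.

The mirror images of i) and \eqref{gronwall}, applied on $\cC\cap(-\infty,-x_0]$, show that $|y_-(-x_0,\zeta)|\ls\min\{1,w_\lambda/\Im\zeta\}$. Then \eqref{compact} gives ii).
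\end{proof}

\subsection{Layer stripping}

\begin{Proposition}\label{prop:strip}
Let $y_\pm$ be as in Lemma~\ref{lem:pairs} and let $x_*$ be interior. Suppose that $\delta\geq\varkappa^2$ and
\[
|y_+(x_0,\zeta)-y_-(x_0,\zeta)|\ls\delta\qquad\text{for all real }\zeta\text{ with }|\zeta|\leq c\lambda .
\]
Then, for $x_0<x\leq x_*$ and $t=t(x)$,
\[
|y_+(x)|\ls\Theta(x):=(\delta e^t)^{3/4}+\delta^{1/2}e^{t/4}+\delta/t .
\]
\end{Proposition}
\begin{proof}
Put $\tau:=\delta e^t$. Fix $h\in(0,1)$ with $C_Mh\leq1$ and $2h\leq t(X)-t(x_*)$, and define $x_j$ by $t(x_j)=jh$. Let
\[
R_j:=c_1\lambda e^{-jh/8},\qquad g_j:=(R_j-R_{j+1})/2 .
\]
By \eqref{regular}, we can fix $c_1\leq c$ so small that $R_j\leq cp^2$ on $[x_0,x_{j+2}]$ for every relevant $j$. On $[x_j,x_{j+1}]$, \eqref{r} gives
\begin{equation}\label{gap}
r/g_j\ls\varkappa(1+t)^{3/2}e^{t/8}\ls\delta^{1/2}e^{t/4}\leq\tau^{1/2}.
\end{equation}

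We shall choose constants $K$, $K'$ and then a small $\tau_0\in(0,1)$, in this order. As long as $x_j\leq x_*$ and $\tau(x_{j+1})\leq\tau_0$, we prove by induction:
\begin{itemize}
\item[(A$_j$)] $|y_-(x_j,\zeta)|\leq M$ for $|\zeta|\leq R_j$, $\Im\zeta\geq0$;
\item[(B$_j$)] $|y_+-y_-|\leq K\tau$ and $|y_+|\leq K'\Theta$ for $x\in(x_j,x_{j+1}]$ and real $\zeta$ with $|\zeta|\leq R_j-g_j$.
\end{itemize}
This suffices, since $|y_+|\leq M\ls\Theta$ wherever $\tau\geq\tau_0e^{-h}$. Statement (A$_0$) is contained in Lemma~\ref{lem:pairs}. Assume (A$_i$) for $i\leq j$ and (B$_i$) for $i<j$.

\emph{Step 1: the jump.} By \eqref{diff.ineq} and the choice of $h$, we have $|y_-|\leq M+1$ on $[x_0,x_{j+1}]$ for $|\zeta|\leq R_j$, $\Im\zeta\geq0$. In particular, $y_-$ has no poles there. For real $\zeta$ with $|\zeta|\leq R_j$ and for $x\in[x_j,x_{j+1}]$,
\[
\Big|\int_{x_0}^x\Re\varphi(\cdot,\zeta)-t(x)\Big|\ls\int_{x_0}^x\frac{R_j}{p^2}\,t'\ls e^{-jh/8}(1+t(x))^3\ls1 .
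\]
Next consider $\int_{x_0}^x|\tq|(|y_+|+|y_-|)$. The first and the current layer contribute a constant depending only on $M$. On the other layers $\Theta\ls\tau^{1/2}$, so by (B$_i$) their total contribution is at most $C(K,K')\tau_0^{1/2}\leq1$. Now \eqref{ident} yields
\begin{equation}\label{jump}
|y_+(x,\zeta)-y_-(x,\zeta)|\leq K\tau(x),\qquad\zeta\in[-R_j,R_j],
\end{equation}
with $K$ independent of $j$, $K'$ and $\tau_0$.

\emph{Step 2: Cauchy's formula.} Fix $x\in(x_j,x_{j+1}]$ and a real $\zeta_0$ with $|\zeta_0|\leq R_j-g_j$. Put
\[
R:=\min\{r/\tau,\ g_j\},\qquad\omega(\zeta):=1-(\zeta-\zeta_0)^2/R^2 .
\]
On the circle $|\zeta-\zeta_0|=R$ we have $|\omega|=2|\Im\zeta|/R$. By \eqref{gronwall}, $|\omega y_+|\ls r/R$ on the lower arc. If $j\geq1$, also $|\omega y_-|\ls r/R$ on the upper arc. If $j=0$, then \eqref{gronwall} and Lemma~\ref{lem:pairs} give there
\[
|\omega y_-|\ls\min\{r/(tR),\ w_\lambda/R+1/k\}.
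\]
All these bounds are $\ls\Theta$. Indeed, for $R=r/\tau$ they are $\ls\tau/\min\{t,1\}$, and for $R=g_j$ we use \eqref{gap} and $\varkappa\leq\delta^{1/2}$.

Let $z:=\zeta_0-i\eta$ with $0<\eta\leq R/2$. Integrate $\omega y_+/(\zeta-z)$ around the lower half-disc and $\omega y_-/(\zeta-z)$ around the upper one, and add the results. On the diameter only the jump \eqref{jump} remains, so
\[
|y_+(x,z)|\ls\Theta+K\tau\log(R/\eta).
\]
For small $\tau_0$ we have $w(x)\leq R$ by \eqref{gap}. Thus $y_+(x,\cdot)$ is bounded by $M$ in the disc of radius $w(x)/8$ about $\zeta_0$. Choosing $\eta:=\tau w(x)/16$, we obtain $|y_+(x,\zeta_0)-y_+(x,z)|\ls\tau$ from Cauchy's estimate. Finally, by \eqref{r},
\[
\tau\log(R/\eta)\leq\tau\log\frac{16r}{w\tau^2}\ls\tau^{3/4}+\frac\tau{\min\{t,1\}}\ls\Theta .
\]
This proves (B$_j$), with $K'$ independent of $j$ and $\tau_0$.

\emph{Step 3: the next layer.} Let $x=x_{j+1}$ and $R':=R_j-g_j$. Consider the function $(1-\zeta^2/R'^2)\,y_-(x,\zeta)$ on the upper half-disc of radius $R'$. On the diameter it is $\ls\tau^{1/2}$ by (B$_j$). On the arc it is $\ls r/R'\ls\tau^{1/2}$ by \eqref{gronwall} and \eqref{gap}. The first factor is bounded away from zero for $|\zeta|\leq R_{j+1}$. By the maximum principle, $|y_-(x,\zeta)|\ls\tau_0^{1/2}$ there, which gives (A$_{j+1}$) for small $\tau_0$.
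\end{proof}

\subsection{Comparison with approximate solutions}
In this subsection $\zeta=0$.

\begin{Lemma}\label{lem:comp}
Let $x_*$ be an interior point of a regular segment. Let $y$ be absolutely continuous on $[0,x_*]$ with $|y|\ls1$, and put $\mathsf e:=y'-\varphi y-q-\tq y^2$. If $\int_0^{x_*}(|\tq y|+|\mathsf e|)\ls1$, then
\[
|\rho_+(0)-y(0)|\ls e^{-t(x_*)}+\int_0^{x_*}|\mathsf e|\,e^{-t}\,\der x .
\]
\end{Lemma}
\begin{proof}
On the segment, $n:=1-|\rho_+|^2$ is positive. Since $\bar q+\tq=\Re\varphi=t'$, equation \eqref{ric} gives
\begin{equation}\label{n}
n'=\Re(\varphi+2\tq\rho_+)\,n-t'\,|1+\rho_+|^2 .
\end{equation}
Let $x\leq x_*$ with $t(x)\geq1$, and let $I=[x,x']$ with $t(x')-t(x)$ equal to a small constant. By \eqref{r}, $t'$ varies on $I$ by a bounded factor and \eqref{average} applies. As $n(x')>0$, \eqref{n} implies $n(x)\gs\int_It'|1+\rho_+|^2\gs1$.

Dividing \eqref{n} by $n$ and integrating, we conclude that
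\[
\Re\int_x^s(\varphi+2\tq\rho_+)\geq-C,\qquad0\leq x\leq s\leq x_* ;
\]
the part where $t\leq1$ contributes a bounded amount in any case. Hence $\psi:=\varphi+\tq(\rho_++y)$ satisfies $\Re\int_x^s\psi\geq(t(s)-t(x))/2-C$.

The difference $v:=\rho_+-y$ solves $v'=\psi v-\mathsf e$, so
\begin{equation}\label{duhamel}
v(x)=v(x_*)\,e^{-\int_x^{x_*}\psi}+\int_x^{x_*}\mathsf e(s)\,e^{-\int_x^s\psi}\,\der s .
\end{equation}
By Fubini's theorem, $\int_0^{x_*}|\tq v|\ls1$, and thus $\int_0^{x_*}|\tq\rho_+|\ls1$. Consequently, $\Re\int_0^s\psi=t(s)+\BigO(1)$. Inserting this in \eqref{duhamel} with $x=0$ proves the claim.
\end{proof}

\subsection{The criterion}

\begin{Theorem}\label{thm:main}
Let Assumption~\ref{asm:sub} hold and let $\theta$ be as in \eqref{born}. Put
\[
\varrho(\lambda):=\frac{1+w_\lambda^2/\lambda}{kL}=\BigO(1/L)=o(1).
\]
Then, for all large $\lambda$,
\begin{equation}\label{two.sided}
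\eps(\lambda)\ls\sup_{\lambda/2\leq\mu\leq2\lambda}\theta(\mu)+\varrho(\lambda),\qquad
\theta(\lambda)\ls\sup_{\lambda/2\leq\mu\leq2\lambda}\eps(\mu)+\varrho(\lambda).
\end{equation}
In particular, $H_V$ has pseudomodes if and only if $\theta(\lambda)\to0$ as $\lambda\to+\infty$.
\end{Theorem}
\begin{proof}
Note that $\varrho\approx k\varkappa^2/L$. By Proposition~\ref{prop:D}, it is enough to prove
\[
|\cR(\lambda)|\ls\sup|D(\mu)|+\varkappa^2,\qquad|D(\lambda)|\ls\sup|\cR(\mu)|+\varkappa^2,
\]
with suprema over $\mu\in[\lambda/2,2\lambda]$. In each case we denote the right-hand side by $\delta$. Then $\delta\geq k^{-2}$, and we may assume that $\delta\leq1$, because $D$ and $\cR$ are bounded.

We take $y_\pm=\rho_\pm$ in the first case and $y_\pm=\ell_\pm$ in the second. Proposition~\ref{prop:strip} applies on $[x_0,X_+]$, with $t(x_*)=t(X_+)-1$. For $\rho_\pm$ its hypothesis was noted after \eqref{compact}. For $\ell_\pm$ it holds because, for real $\zeta$ with $|\zeta|\leq c\lambda$, the tails of the integral are negligible:
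\[
(\ell_--\ell_+)E=\int_{\cJ_\lambda}qE(\cdot,\zeta)=\cR(\lambda+\zeta)+\BigO(k^{-2}).
\]

We claim that, in both cases,
\begin{equation}\label{quadratic}
\int_0^{X_+}|\tq||y_+|^2|E|\,\der x\ls\delta .
\end{equation}
The interval $[x_*,X_+]$ contributes $\BigO(k^{-9})$. The interval $[x_0,x_*]$ contributes at most a multiple of
\[
\int_0^\infty\min\big\{1,\ (\delta e^t)^{3/2}+\delta e^{t/2}+\delta^2/t^2\big\}\,e^{-t}\,\der t\ls\delta .
\]
Since $t(x_0+1)\approx1/k$, \eqref{compact} shows that $|y_+|\ls\delta^{1/2}+\min\{1,\delta k\}$ on $[0,x_0]$. This interval therefore contributes $\ls k^{-1}(\delta+\delta k)\ls\delta$, and \eqref{quadratic} follows.

In the first case, integrate $(\rho_\pm E)'$ over $[0,X_+]$ and $[X_-,0]$, respectively. By \eqref{ident},
\[
D+\cR=-\int_0^{X_+}\tq\rho_+^2E-\int_{X_-}^0\tq\rho_-^2E+\BigO(k^{-9}).
\]
Now \eqref{quadratic} and its mirror image give $|\cR|\ls\delta$.

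In the second case, apply Lemma~\ref{lem:comp} to $y=\ell_+$, up to the interior point at which $t=\log(1/\delta)\leq2\log k$. Here $\mathsf e=-\tq\ell_+^2$. The hypothesis of the lemma holds since $\int_0^{\log(1/\delta)}\min\{1,\Theta\}\,\der t\ls1$. By \eqref{quadratic}, we get $|\rho_+(0)-\ell_+(0)|\ls\delta$. The same holds on the left, so $|D|\leq|\cR|+\BigO(\delta)\ls\delta$.
\end{proof}

\subsection{Examples}
Here $U=0$, so $E$ is the function from the Introduction. We have $\int_\Real|E|\approx L$ and $\int_\Real|V||E|\ls k$. Moreover, $\int_\Real E'=0$ gives $\int_\Real VE=2\lambda\int_\Real E$. Up to errors $\BigO(k^{-9})$,
\[
\theta(\lambda)=\frac1{2L}\Big|\int_\Real VE\Big|=\frac\lambda L\Big|\int_\Real E\Big| ,
\]
which proves \eqref{criterion}. If $w\approx\langle x\rangle^\gamma$, then $L\approx k^{1/(\gamma+1)}$, $w_\lambda\approx k/L$ and $\varrho\approx1/(kL)$.

\begin{Example}[Monotone and step-like potentials]\label{ex:steps}
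Let $V=iB$ satisfy Assumption~\ref{asm:basic} with $B$ non-decreasing. Since $E'=-\varphi E$, an integration by parts gives
\begin{equation}\label{parts}
\int_\cJ VE=\int_\cJ E\,\der(V/\varphi)+\BigO(k^{-8}),\qquad\der(V/\varphi)=\frac{1+o(1)}{2k}\,\der B .
\end{equation}
By b), $\int|E|\,\der B\ls w_\lambda$. Hence $\eps(\lambda)\ls w_\lambda/(kL)$, and for $w\approx\langle x\rangle^\gamma$ we get
\[
\eps(\lambda)\ls\lambda^{-1/(\gamma+1)} .
\]
For $B=\sgn x$ this is the optimal rate of \cite{HK}. For $B=\lfloor|x|\rfloor^\gamma\sgn x$ with $\gamma>0$, the rate is optimal as well. Indeed, if $k\in\pi\Nat$, then $E>0$ at all the jumps, so \eqref{parts} gives $\theta\approx L^{-2}$. As $\varrho=o(L^{-2})$, \eqref{two.sided} shows that $\limsup\lambda^{1/(\gamma+1)}\eps(\lambda)>0$.
\end{Example}

\begin{Example}[A chirp]\label{ex:chirp}
Let $V_0:=i\sgn(x)|x|^\gamma$ with $\gamma\geq0$, and let $E_0$ correspond to $V_0$. Consider $V=V_0+W$, where $|W|\leq|x|^\gamma/2$ and $W$ has a bounded primitive. Then $E=E_0(1+\BigO(1/k))$, and $\int_\cJ V_0E_0=\BigO(1)$ by \eqref{parts}. Hence
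\begin{equation}\label{pert}
\theta(\lambda)=\frac1{2L}\Big|\int_\cJ WE_0\Big|+\BigO(1/L).
\end{equation}
Take $W=\frac12x^\gamma\exp(\pm ix^{\gamma+2})$ for $x>0$ and $W=0$ for $x<0$. With $\nu:=k^{(\gamma+2)/(\gamma+1)}$, scaling gives
\[
\int_\Real WE_0=\frac k2\int_0^\infty s^\gamma e^{-s^{\gamma+1}/(\gamma+1)}\,e^{i\nu(\pm s^{\gamma+2}-2s)}\,\der s .
\]
For the minus sign there is no stationary point, and pseudomodes exist for all $\gamma$. For the plus sign there is exactly one, and it is non-degenerate. The integral then has size $k\nu^{-1/2}\approx L^{\gamma/2}$, so pseudomodes exist if and only if $\gamma<2$.
\end{Example}

\begin{Example}[The sharp H\"older exponent]\label{ex:holder}
Let $w\approx\langle x\rangle^\gamma$, $0\leq\alpha\leq1$ and
\[
|V(x+s)-V(x)|\ls\langle x\rangle^\gamma|s|^\alpha,\qquad|s|\leq1 .
\]
Write $VE=Ge^{-2ikx}$. A shift by $s=\pi/(2k)$ gives
\[
2\Big|\int_\Real VE\Big|\leq\int_\Real|G(x+s)-G(x)|\,\der x\ls k^{1-\alpha}+w_\lambda/k .
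\]
Therefore $\eps(\lambda)\ls k^{\gamma/(\gamma+1)-\alpha}$, and pseudomodes exist if $\alpha>\gamma/(\gamma+1)$.

Now let $\alpha=\gamma/(\gamma+1)$. Choose $k_1$ large, and put $k_{n+1}:=k_n^{\gamma+2}$ and $l_n:=k_n^{1/(\gamma+1)}$. With a non-zero $\chi\in C_0^\infty((1,2))$, $0\leq\chi\leq1$, set
\[
W(x):=\frac12\sum_nk_n^{-\alpha}|x|^\gamma\chi(x/l_n)\,e^{2ik_nx}.
\]
Then $V_0+W$ satisfies the H\"older condition, and $W$ has a bounded primitive. For $k=k_n$, the $n$-th term contributes $\approx k^{1-\alpha}=l_n\approx L$ to the integral in \eqref{pert}. The earlier terms contribute $\BigO(k_{n-1})=o(L)$, and the later ones vanish on $\cJ$. So $\theta(k_n^2)\approx1$ and \eqref{objective} fails. For $\gamma=0$, this potential is bounded and satisfies \eqref{sign}.
\end{Example}

\section{Large real parts}\label{sec:crit}

Beyond Assumption~\ref{asm:sub}, the wave may reach a turning point of $U$ before it has been damped enough. The reflection there is a second obstruction to \eqref{objective}.

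\subsection{Admissible class of potentials}

\begin{Assumption}\label{asm:crit}
Assumption~\ref{asm:basic} holds. For $|x|\geq x_0$, we have $U>0$, $xU'\approx U$ and $|x|w\approx\Lambda$, and $\Lambda/U$ is almost decreasing.
\end{Assumption}

In this class, condition c) just says that $U\ls\Lambda^2$. The relevant quantities are
\[
S_\pm(\lambda):=\int_{\{\pm x>0,\ U<\lambda\}}\frac{|\Im V|}{\sqrt{\lambda-U}}\,\der x,\qquad
\vartheta(\lambda):=\frac kL\big(e^{-S_+}+e^{-S_-}\big).
\]

\subsection{Reflection at the turning point}
Let $x_\lambda>x_0$ solve $U(x_\lambda)=\lambda$, and put $m:=\Lambda(x_\lambda)/k\gs1$. On the part of $\Real_+$ where $\lambda/2\leq U<\lambda$,
\begin{equation}\label{zone}
x\approx x_\lambda,\qquad w\approx\frac{km}{x_\lambda},\qquad U'\approx\frac\lambda{x_\lambda},\qquad t'\approx\frac mk|p'|,\qquad t\gs m .
\end{equation}
For a large constant $K$, let $z_K$ be the point of this region where $p=k/(Km)$. By \eqref{zone}, $|p'|\ls Kw$ and $p\gs k/(K(1+t))$ there, up to $z_{2K}$. Where $U\leq\lambda/2$, we have $p\approx k$ and $|p'|\ls U/(kx)\ls\Lambda/x\ls w$. Hence $[x_0,X]$ is a regular segment, where $X$ is the smaller of $z_{2K}$ and the point with $t=3\log k$, if there is one. Again by \eqref{zone},
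\[
t(z_{2K})-t(z_K)\approx1/K,\qquad t(z_K)=S_++\BigO(1).
\]
So the smaller of $z_K$ and the point with $t=2\log k$ is interior. We denote it by $x_*$.

\begin{Lemma}\label{lem:turn}
If $K$ is fixed large enough, then $|\rho_+(z_K)|\geq1/2$ for all large $\lambda$.
\end{Lemma}
\begin{proof}
Write $z=z_K$, $p=p(z)$ and $\rho=\rho_+(z)$. Normalise $u=u_+$ by $a_u(z)=1$, so that $\int_z^\infty w|u|^2\leq p$ by \eqref{flux.ineq}.

Let $v$ be a real solution of $-v''+Uv=\lambda v$ with $v',\sqrt U\,v\in L^2(z,\infty)$, normalised by $v(z)=\cos\phi$ and $v'(z)=p\sin\phi$ for some $\phi\in\Real$. The identity $(v'^2+(\lambda-U)v^2)'=-U'v^2$ gives $\int_z^\infty U'v^2\leq p^2$. Since $w/U'\approx\Lambda/U$ is almost decreasing,
\[
\int_z^\infty wv^2\ls\frac{\Lambda(z)}{U(z)}\,p^2\approx\frac pK ,
\]
with constants independent of $K$.

The Wronskian $\mathcal W:=uv'-u'v$ satisfies $\mathcal W'=-Quv\in L^1(z,\infty)$. Its limit at infinity is zero, because $\mathcal W=2uv'-(uv)'$ with $uv',uv\in L^1(z,\infty)$. Finally, $\mathcal W(z)=ip(e^{-i\phi}-\rho e^{i\phi})$. Therefore
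\[
p(1-|\rho|)\leq\int_z^\infty|Quv|\ls pK^{-1/2}. \qedhere
\]
\end{proof}

\begin{Theorem}\label{thm:crit}
Let Assumption~\ref{asm:crit} hold.
\begin{enumerate}[\upshape i)]
\item We have $\vartheta(\lambda)\ls\sup_{\lambda/2\leq\mu\leq2\lambda}\eps(\mu)+\varrho(\lambda)$. Thus $\vartheta\to0$ is necessary for \eqref{objective}.
\item Suppose in addition that $U\in W^{2,\infty}_{\rm loc}(\Real)$ and $Q\in W^{1,\infty}_{\rm loc}(\Real)$, with $|U''|\ls U/x^2$ and $|Q'|\ls w/|x|$ for large $|x|$. Then $\eps(\lambda)\ls\vartheta(\lambda)+o(1)$. Thus $H_V$ has pseudomodes if and only if $\vartheta\to0$.
\end{enumerate}
\end{Theorem}
\begin{proof}
i) Let $\delta:=\sup_{\lambda/2\leq\mu\leq2\lambda}|D(\mu)|+\varkappa^2$. By Proposition~\ref{prop:D} and symmetry, it is enough to show that $e^{-S_+}\ls\delta$. This is clear if $S_+\geq2\log k$. Otherwise $x_*=z_K$ and $t(x_*)\gs1$. Put $\tau:=\delta e^{t(x_*)}\approx\delta e^{S_+}$. Lemma~\ref{lem:turn} and Proposition~\ref{prop:strip} give
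\[
1/2\leq|\rho_+(x_*)|\ls\tau^{1/2}+\tau,
\]
so $\tau\gs1$, as required.

ii) We apply Lemma~\ref{lem:comp} to $y:=iq/(2p)=(Q+ip')/(4p^2)$, for which $\mathsf e=y'+iQy/p-\tq y^2$. On $[0,x_*]$ we have $|p''|\ls w/\langle x\rangle+w^2/p$, and therefore
\[
|y|\ls\frac w{p^2},\qquad|\mathsf e|\ls\frac w{\langle x\rangle p^2}+\frac{w^2}{p^3}.
\]
Moreover, $w\ls w_\lambda\log^{3/2}k$, $p\gs k/\log k$ and $x_*\ls k\log k$. Hence
\[
\int_0^{x_*}(|\tq y|+|\mathsf e|)\ls\frac{w_\lambda\log^5k}{\lambda},\qquad
|\rho_+(0)-y(0)|\ls e^{-S_+}+\frac{w_\lambda\log^5k}{\lambda}.
\]
The mirror estimate compares $\rho_-(0)$ with the same number $y(0)$. So Proposition~\ref{prop:D} yields $\eps(\lambda)\ls\vartheta(\lambda)+w_\lambda\log^5k/(kL)$. Since $|x|w\approx\Lambda$, we have $w_\lambda\ls k$, and $L$ grows at least like a power of $k$. The last term thus tends to zero.
\end{proof}

\subsection{Examples}

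\begin{Example}[The logarithmic threshold]\label{ex:log}
Let $\beta>2$, $c>0$, and let $V$ be smooth with
\[
V(x)=|x|^\beta+ic\,\sgn(x)|x|^{\beta/2-1}\log|x|,\qquad|x|\geq2 .
\]
Then $x_\lambda=k^{2/\beta}$ and $L\approx(k/\log k)^{2/\beta}$. Since $\int_0^1s^{\beta/2-1}(1-s^\beta)^{-1/2}\,\der s=\pi/\beta$,
\[
S_\pm=\frac{2\pi c}{\beta^2}\log k+\BigO(1),\qquad\vartheta\approx k^{1-2/\beta-2\pi c/\beta^2}(\log k)^{2/\beta}.
\]
Hence $H_V$ has pseudomodes if and only if $c>\beta(\beta-2)/(2\pi)$. In particular, the factor $\log^2\Lambda$ in Assumption~\ref{asm:sub} is of the right order, and the condition $o(\cdot)$ there marks the onset of the second obstruction.
\end{Example}

\begin{Example}[The borderline and the harmonic oscillator]
Let $U=|x|^\beta$ with $\beta\geq2$, and let $w\approx\langle x\rangle^{\beta/2-1}$. Then $S_\pm\ls1$ and $k/L\gs1$. So \eqref{objective} fails, whatever the regularity of $Q$.

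Next let $V=x^2+iB$ with $B\in C^1(\Real)$ odd and non-decreasing. Suppose that, for large $x$, $B>0$, $xB'\ls B$ and $B/x$ is almost decreasing. Then $S_\pm\gs B(k)$ and $k/L\ls B(k)$, so $\vartheta\to0$ if $B$ is unbounded. Thus $H_V$ has pseudomodes if and only if $B$ is unbounded, however slowly it grows.
\end{Example}

\section{Higher regularity}\label{sec:temple}

For smooth potentials, $\eps(\lambda)$ can be far below the error $\varrho$ of Theorem~\ref{thm:main}. We now show how to improve any given pseudomode. In this section we drop Assumption~\ref{asm:basic} and only require $V\in L^2_{\rm loc}(\Real)$ and \eqref{sign}. Let $\Dom_c$ consist of the compactly supported functions in $\Dom(H_V)$.

\subsection{A quadratic estimate}

\begin{Lemma}\label{lem:hyper}
For large $\lambda$, $\|\phi\|\ls\|T\phi\|$ for all $\phi\in\Dom_c$ with $\phi(0)=0$.
\end{Lemma}
\begin{proof}
Since $J_\phi(0)=0$, integration of \eqref{flux} over the two half-lines gives $\int\sgn(x)B|\phi|^2\leq\|T\phi\|\|\phi\|$. By \eqref{sign}, for some fixed $x_0$,
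\[
\|\phi\|^2\ls\|T\phi\|\|\phi\|+\sup_{[-x_0,x_0]}|\phi|^2 .
\]
Fix $X>x_0$ and put $A:=\phi'(0)/k$. On $[-X,X]$, variation of constants yields $\phi(x)=A\sin kx+\BigO_X\big((|A|+\|T\phi\|)/k\big)$. For $\lambda$ large depending on $X$, the supremum above is therefore at most $4|A|^2+\|T\phi\|^2$, while $X|A|^2/4\leq\|\phi\|^2+\|T\phi\|^2$. It remains to take $X$ large.
\end{proof}

\begin{Theorem}\label{thm:temple}
Let $V\in L^2_{\rm loc}(\Real)$ satisfy \eqref{sign}. There is $C>0$ such that, for all large $\lambda$ and all $f\in\Dom_c$ with $\|f\|=1$,
\[
\eps(\lambda)\leq\Big|\int_\Real f\,Tf\Big|+C\|Tf\|^2 .
\]
If $\Dom_c$ is a core of $H_V$, then also $\eps(\lambda)\geq|\int_\Real f\,Tf|-C\|Tf\|^2$.
\end{Theorem}

There is no complex conjugation in the integral. By Kato's theorem \cite[Sec.~VII.2]{EE}, the core condition holds when $\Re V$ is bounded from below.

\begin{proof}
Put $\sigma:=\|Tf\|$ and $\Gamma:=|\int fTf|$. Both $\Gamma$ and $\eps(\lambda)$ are at most $\sigma$, so we may assume that $\sigma$ is small and positive.

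Let $h\in L^2(\Real)$. By Lemma~\ref{lem:hyper} and the Riesz theorem, there is $v=v(h)$, linear in $h$, with $\|v\|\ls\|h\|$ and
\begin{equation}\label{dual}
\int v\,T\phi=\int h\,\phi
\end{equation}
for all $\phi\in\Dom_c$ vanishing at $0$. These $\phi$ form a hyperplane in $\Dom_c$. So, under one linear condition on $h$, \eqref{dual} holds for all $\phi\in\Dom_c\supset C_0^\infty(\Real)$. In that case $v\in\Dom(H_V)$ and $Tv=h$.

Choose $(\alpha,c)\neq(0,0)$ such that $h=\alpha Tf-c\bar f$ satisfies this condition. Taking $\phi=f$ in \eqref{dual}, we get
\[
|c|\leq|\alpha|\Gamma+\BigO\big(\sigma(|\alpha|\sigma+|c|)\big).
\]
Hence $\alpha\neq0$, and we normalise $\alpha=1$. Then $|c|\leq\Gamma+\BigO(\sigma^2)$ and $\|v\|\ls\sigma$. As $T(f-v)=c\bar f$, the upper bound follows.

For the lower bound, take any $\phi\in\Dom_c$ with $\|\phi\|=1$ and $\|T\phi\|\leq2\sigma$. Lemma~\ref{lem:hyper} shows that $f(0)\neq0$. Applying it to $\phi-cf$ with $c=\phi(0)/f(0)$, we find $|c|=1+\BigO(\sigma)$ and $\|\phi-cf\|\ls\sigma$. Since $\int\phi\,Tf=\int f\,T\phi$, we obtain $|c|\Gamma\leq\|T\phi\|+\BigO(\sigma^2)$. Now take the infimum over $\phi$.
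\end{proof}

\subsection{Examples}

\begin{Example}[JWKB pseudomodes]
Let $V$ satisfy the hypotheses of \cite[Thm.~3.7]{KS} with $N$ derivatives, and put $n=N-1$. That theorem provides $f=\xi g\in\Dom_c$, where $\xi$ is a cut-off and $Tg=r_ng$. The terms of $Tf$ containing derivatives of $\xi$ have norm $\BigO(\kappa)\|f\|$, with $\kappa$ exponentially small in a power of the cut-off length. The conclusion there is $\eps\ls\kappa+\sigma^{(n)}$, where $\sigma^{(n)}$ bounds $|r_n|$ on the support of $\xi$. Theorem~\ref{thm:temple} improves this to
\[
\eps(\lambda)\leq\frac{|\int r_nf^2|}{\|f\|^2}+\BigO\big(\kappa+(\sigma^{(n)})^2\big),
\]
with equality if $\Re V$ is bounded from below.

For instance, take the polynomial-like potentials of \cite[Ex.~3.8]{KS}, with $|\Im V|\approx|x|^\gamma$ and $|V|\ls|x|^\omega$ at infinity. Then $|r_n|\ls\lambda^{-N/2}\langle x\rangle^{\omega-N}$, and $|g|$ lies between two functions of the form $C\exp(-c|x|^{\gamma+1}/k)$, see \cite[Lem.~3.5 and the proof of Thm.~3.7]{KS}. If $N>\omega+1$, we obtain
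\[
\eps(\lambda)\ls\lambda^{-\frac N2-\frac1{2(\gamma+1)}}
\]
in place of the rate $\lambda^{-N/2}$ given there.
\end{Example}

\appendix
\section{Proof of Lemma~\ref{lem:weyl}}

i) Put $h:=Tf$ and $G(s):=1+\int_x^sB|f|^2$. By \eqref{flux}, $J_f-G$ has a finite limit at $+\infty$. Suppose that $\lim J_f\in(0,+\infty]$. Then $J_f\gs G$ near $+\infty$.

Let $I_n:=\{s>0:2^n\leq\Lambda(s)\leq2^{n+1}\}$, and let $w_n$, $G_n$ be the values of $w$, $G$ at its left endpoint. By b), $w\approx w_n\ls2^{3n/2}$ on $I_n$, so $|I_n|\approx2^n/w_n\gs2^{-n/2}$. By a) and c), the negative part of $\Re V-\lambda$ is $o(4^n)$ on $I_n$.

Take a cut-off $0\leq\chi\leq1$ supported in $I_n$, equal to $1$ on its middle half, with $|\chi'|\ls2^{n/2}$. Testing $Tf=h$ against $\chi^2\bar f$ gives $\|\chi f'\|^2\leq o(4^n)\|f\|^2+\|h\|^2$, with all norms taken on $I_n$. Therefore
\[
|I_n|G_n\ls\int\chi J_f\leq\|\chi f'\|\|f\|\leq o(2^n)\|f\|^2+2^{-n/2}\|h\|^2 .
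\]
The last term is $o(|I_n|)$ and can be absorbed on the left. Hence $G_n\leq o(1)\,w_n\|f\|^2\leq o(1)\,G_{n+1}$, so $G_n$ grows faster than any geometric sequence. But $G_n\ls w_n\ls2^{3n/2}$, because $f$ is square integrable. This contradiction proves that $\lim J_f\leq0$, and \eqref{flux.ineq} follows from \eqref{flux}.

ii) For $X>x$, let $u_X$ be a non-trivial solution with $u_X(X)=0$. Then
\[
-J_{u_X}(x)=\int_x^X(B-\Im\mu)|u_X|^2>0 .
\]
We can thus normalise the Cauchy data of $u_X$ at $x$ to be $(1+c_X,-i(1-c_X))$, with $c_X$ holomorphic in the half-plane $\Im\mu<w(x)$ and $|c_X|<1$. By Montel's theorem, $c_X\to c$ locally uniformly along a sequence $X\to\infty$. By Fatou's lemma, the limiting solution $u_+\neq0$ satisfies
\[
0<\int_x^\infty(B-\Im\mu)|u_+|^2\leq1-|c|^2=-J_{u_+}(x).
\]
This gives existence, holomorphy and the sign of the imaginary part.

If there were two independent solutions in $L^2(x,\infty)$, some non-trivial combination would vanish at $x$. Its flux would increase strictly from zero, contradicting i). \qed

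\end{document}
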